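\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gb}{\overline{\Gamma}}

\begin{document}
\title[Ruelle operators with two scales]{Ruelle operators with two scales:
Multiresolutions which are refinable for two independent dilations}
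\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C40, 37A20; Secondary 37C30, 41A15}
\keywords{Wavelet, multiresolution, refinement equation, transfer operator,
spline, cocycle, rigidity, $ax+b$ group}

\begin{abstract}
Let $p,q\geq2$ be multiplicatively independent integers. We show that a
shift-invariant subspace of $L^{2}(\R^{d})$ of finite multiplicity which is
refinable for both dilations consists of fractional splines, outside a set of
frequencies of arbitrarily small density. If its filters are non-singular, it
is exactly a space of fractional splines. The filters may be matrix valued, and
are only assumed to be measurable. The proof rests on a measurable rigidity
theorem for a discrete $ax+b$ group of rank two. We deduce that compactly
supported vectors which are refinable for both scales are piecewise polynomial,
in every dimension. We also determine all commuting pairs of normalized Ruelle
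operators of scales $p$ and $q$ with non-singular H\"older weights, together
with their bounded joint harmonic functions.
\end{abstract}
\maketitle
\tableofcontents

\section{\label{Intr}Introduction}

A multiresolution of scale $N\geq2$ is governed by a $1$-periodic function
$m_{N}$, its \emph{filter}. The filter enters in the scaling identity
\begin{equation}
\hat{\varphi}(N\xi)=m_{N}(\xi)\,\hat{\varphi}(\xi),\qquad\varphi\in
L^{2}(\R),\label{eqI.1}
\end{equation}
and in the \emph{Ruelle operator}
\begin{equation}
(R_{N}f)(x)=\sum_{Ny=x}|m_{N}(y)|^{2}f(y),\qquad x\in\T=\R/\Z.\label{eqI.2}
\end{equation}
Jorgensen \cite{Jor01} showed that the nonnegative solutions to $R_{N}h=h$
correspond to representations of the $N$-adic $ax+b$ group, and to cocycle
equivalences between filters. His purpose was to find invariants by which
scaling functions might be classified. With one scale there can be no short
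list, since even the polynomial filters depend on arbitrarily many parameters.

We prove that there is such a list as soon as (\ref{eqI.1}) holds for two scales
$N=p$ and $N=q$ which are \emph{multiplicatively independent}, i.e.,
$\log p/\log q\notin\Q$.

Two classical families have this property; see \cite{Dau92}. One consists of the
band-limited scaling functions of Meyer. The other consists of the splines,
including those of fractional and complex order \cite{UnBl00}, \cite{FBU06}. For
these,
\begin{equation}
\hat{\varphi}(\xi)=e^{-2\pi i\theta\xi}P(\xi)\,c_{\pm}|\xi|^{-\alpha},
\qquad\pm\xi>0,\label{eqI.3}
\end{equation}
where $P$ is $1$-periodic and $\theta$ is rational. The simplest case of our
result (Theorem \ref{ThmScalar}) is the following dichotomy. \emph{If
$\varphi\in L^{2}(\R)$ satisfies \textup{(\ref{eqI.1})} for $p$ and for $q$,
with arbitrary measurable filters, then either $\varphi$ has the form
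\textup{(\ref{eqI.3})}, or $\hat{\varphi}$ vanishes outside a set of density
zero.} The first case must occur if one of the filters is \emph{non-singular} in
the sense of \cite{Jor01}, i.e., nonzero almost everywhere.

The main result, Theorem \ref{ThmMain}, gives the corresponding structure for
all shift-invariant subspaces of $L^{2}(\R^{d})$ of finite multiplicity. It
includes multiwavelets with singular matrix filters, and it applies to other
pairs of dilations as well, e.g., to two independent Gaussian integers. In
Chapter \ref{Loca} we deduce that a compactly supported vector of distributions
which is refinable for both dilations is polynomial off finitely many rational
hyperplanes.

In Chapter \ref{Comm} we return to (\ref{eqI.2}). If two normalized Ruelle
operators of scales $p$ and $q$ commute, and their weights are H\"older
continuous and non-singular, then the weights are either constant or of the
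form
\begin{equation}
|m_{N}(x)|^{2}=\frac{Z(x)}{N^{\alpha}Z(Nx)},\qquad N=p,q,\label{eqI.4}
\end{equation}
where $Z$ is a finite sum of Hurwitz zeta functions with singularities on a
finite invariant set $F\subset\Q/\Z$. In the second case each operator has an
infinite-dimensional space of bounded harmonic functions. The space of joint
ones has dimension twice the number of orbits in $F$. This may be compared with
the orbit count in the last chapter of \cite{Jor01}.

The closest earlier work is that of Sun and Zhang \cite{SuZh99} and of Dai, Sun
and Zhang \cite{DSZ00}; see also \cite{CDR96}. They treat a single compactly
supported distribution on the line with two polynomial filters, and find that it
is of B-spline type. Rigidity for two scales goes back to Furstenberg
\cite{Fur67} and Cobham \cite{Cob69}. It is known for linear difference systems
with rational coefficients \cite{AdBe17}, \cite{ScSi19} and with elliptic
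coefficients \cite{deS21}, for sets defined by finite automata \cite{CLR15},
\cite{BFY25}, and for H\"older cocycles with values in $\R^{n}$ over higher rank
actions \cite{KaSp94}. These results use algebraic structure, finiteness, or
regularity of the coefficients. None of this is available here. Indeed,
measurable cocycles over the maps $x\mapsto px$, $x\mapsto qx$ are not rigid,
because the orbit relation is amenable. It is the existence of the common
solution $\varphi$ which forces rigidity.

The method is as follows. We attach to $\varphi$ a measurable vector bundle on
$\R^{d}$, on which a countable dense group of translations acts. We then
consider two-dimensional arrays whose rows come from this bundle and whose
columns come from a dilate of it. The dimension of the space of arrays is
semicontinuous in the dilation and invariant under a dense group of dilations,
so it is constant. This yields relations between the bundle and its
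\emph{irrational} translates, and those relations force the bundle to be trivial
for a subgroup of finite index.

\section{\label{axb}A discrete $ax+b$ group with two scales}

We use $\hat{f}(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. \emph{Periodic} means
$\Z^{d}$-periodic unless another lattice is named. The space of measurable
functions on $\R^{d}$, with local convergence in measure, is denoted $L^{0}$.
Composition with an invertible affine map is continuous on $L^{0}$, jointly in
the function and the map.

Let $A$ and $B$ be commuting integer $d\times d$ matrices whose eigenvalues have
modulus $>1$. They will act on the frequency variable. Set
\[
C=AB,\qquad\Gamma=\{A^{i}B^{j}\mid i,j\in\Z\},\qquad
\Lambda=\bigcup_{m\geq0}C^{-m}\Z^{d}.
\]
Then $\Lambda$ is dense in $\R^{d}$ and $\Gamma$-invariant. Our $ax+b$ group is
$\Lambda\rtimes\Gamma$. Let $\Gb$ be the closure of $\Gamma$ in
$GL_{d}(\R)$.

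\begin{definition}
The pair $(A,B)$ is \emph{non-lacunary} if $\Gb$ contains a one-parameter group
$\{e^{wX}\mid w\in\R\}$ with $X$ invertible. \emph{This is assumed throughout
the paper.}
\end{definition}

\begin{example}
\label{ExPairs}If $A=pI$ and $B=qI$ with $p,q\geq2$ multiplicatively
independent, then $\Gb=\R_{+}I$, and we take $X=I$. If $A$ and $B$ are the
multiplications on $\C=\R^{2}$ by two multiplicatively independent Gaussian
integers, the pair is again non-lacunary. For a discrete subgroup of $\C^{\ast}$
has rank at most one, so $\Gb$ has positive dimension.
\end{example}

A closed subspace $V\subset L^{2}(\R^{d})$ is \emph{shift-invariant} if it is
invariant under translation by $\Z^{d}$. It is \emph{refinable} for $A$ if
$\hat{f}\circ A\in\hat{V}$ whenever $\hat{f}\in\hat{V}$. The \emph{fibre} of $f$
at $\xi$ is the sequence $(\hat{f}(\xi+k))_{k\in\Z^{d}}$. If the integer
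translates of countably many functions span $V$, let $J(\xi)\subset
\ell^{2}(\Z^{d})$ be the closed span of their fibres. By Helson's theorem (see
\cite{Bow00}), $V$ determines $J$ a.e., and $V$ consists of those $f\in L^{2}$
whose fibre is in $J(\xi)$ for a.a.\ $\xi$. The \emph{multiplicity} of $V$ is
the function $\dim J(\xi)$.

The standard example is the space generated by $\varphi_{1},\dots,\varphi_{r}$,
where the column $\Phi=(\hat{\varphi}_{i})$ satisfies
\begin{equation}
\Phi(A\xi)=m_{A}(\xi)\Phi(\xi),\qquad\Phi(B\xi)=m_{B}(\xi)\Phi(\xi)
\label{eqRef}
\end{equation}
for measurable periodic $r\times r$ matrices $m_{A}$, $m_{B}$. Its multiplicity
is at most $r$.

\begin{definition}
\label{DefSpline}Let $\cH_{\theta}\subset L^{0}$, $\theta\in\Q^{d}/\Z^{d}$, be
finite-dimensional spaces, all but finitely many of them zero. Suppose that
$\cH_{\theta}\circ u\subset\cH_{u^{T}\theta}$ for $u=A,B$, and that
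$\sum_{k}|h(\xi+k)|^{2}<\infty$ a.e.\ for $h\in\cH_{\theta}$. Choose bases
$(h_{\theta,j})_{j}$. The \emph{spline space} with these data consists of all
$f\in L^{2}(\R^{d})$ such that
\begin{equation}
\hat{f}(\xi)=\sum_{\theta,j}e^{-2\pi i\theta\cdot\xi}P_{\theta,j}(\xi)\,
h_{\theta,j}(\xi)\label{eqSpline}
\end{equation}
for some measurable periodic functions $P_{\theta,j}$.
\end{definition}

A spline space is closed, shift-invariant, and refinable for $A$ and $B$. The
space $\cH=\sum_{\theta}\cH_{\theta}$ is finite-dimensional, hence closed in
$L^{0}$, and so it is invariant under all of $\Gb$. For $A=pI$, $B=qI$, a basis
of $\cH$ is therefore a column of the form
\[
|\xi|^{E}\,\Omega(\xi/|\xi|)
\]
with a constant matrix $E$. On the line, the elements of $\cH$ are thus
combinations of functions $|\xi|^{-\alpha}(\log|\xi|)^{j}$ on each half-line.
The choice $\cH_{0}=\C\,\xi^{-n}$ gives the splines of degree $n-1$ with integer
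knots.

For $m\geq0$, let $V^{(m)}$ be the shift-invariant space generated by the
functions with Fourier transforms $\hat{f}\circ C^{m}$, $f\in V$. These spaces
decrease, and we call $V^{(\infty)}=\bigcap_{m}V^{(m)}$ the \emph{core} of $V$.

\begin{theorem}
\label{ThmMain}Let $V\subset L^{2}(\R^{d})$ be shift-invariant and refinable for
$A$ and $B$. Suppose that its multiplicity is finite on a set of positive
measure.
\begin{enumerate}
\item \label{Main1}The core $V^{(\infty)}$ is a spline space, possibly zero, and
its multiplicity is constant.

\item \label{Main2}Let $(h_{j})$ be a basis of the space $\cH$ of the core. For
every $\varepsilon>0$ there are an integer $\ell\geq1$ and an
$\ell\Z^{d}$-periodic set $Y$ of density $>1-\varepsilon$ such that every $f\in
V$ satisfies
\[
\hat{f}=\sum_{j}P_{j}h_{j}\qquad\text{a.e.\ on }Y
\]
for some measurable $\ell\Z^{d}$-periodic functions $P_{j}$.

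\item \label{Main3}If $V^{(1)}=V$, then $V$ is a spline space. This holds in
particular if $V$ is given by \textup{(\ref{eqRef})} with $m_{A}$ and $m_{B}$
invertible a.e.
\end{enumerate}
\end{theorem}

The example $V=L^{2}(\R^{d})$ shows that a condition on the multiplicity is
needed. The theorem will be derived from a statement about the $ax+b$ group in
which no integrability occurs.

\begin{definition}
An \emph{invariant field} is a family of finite-dimensional spaces
$\cV(\xi)\subset\C^{\Lambda}$, defined for a.a.\ $\xi\in\R^{d}$, such that
$\xi\mapsto\cV(\xi)|_{D}$ is measurable for every finite $D\subset\Lambda$, and
\begin{equation}
\cV(\xi+r)=\{g(\,\cdot+r)\mid g\in\cV(\xi)\},\qquad
\cV(u\xi)=\{g\circ u^{-1}\mid g\in\cV(\xi)\}\label{eqField}
\end{equation}
for all $r\in\Lambda$ and $u\in\Gamma$.
\end{definition}

One should think of $g\in\cV(\xi)$ as a function on the coset $\xi+\Lambda$,
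with value $g(s)$ at $\xi+s$.

\begin{theorem}
\label{ThmField}For every invariant field $\cV$ there are a finite
$\Gamma$-invariant set of characters $\chi$ of $\Lambda$, each of finite order,
and finite-dimensional spaces $\cH_{\chi}\subset L^{0}$, such that
$\cH_{\chi}\circ u=\cH_{\chi\circ u}$ for $u\in\Gamma$, and
\[
\cV(\xi)=\operatorname{span}\{\,s\mapsto\chi(s)h(\xi+s)\mid\chi,\
h\in\cH_{\chi}\,\}\qquad\text{for a.a.\ }\xi.
\]
\end{theorem}

\section{\label{Proof}Proof of Theorems \ref{ThmMain} and \ref{ThmField}}

The proof takes five lemmas, which we precede with some terminology.

Let $\Lambda'$ be a countable dense subgroup of $\R^{d}$; it acts ergodically by
translation. A \emph{$\Lambda'$-module} is a measurable complex vector bundle
$M$ of finite rank on $\R^{d}$, with an action of $\Lambda'$ by measurable
linear isomorphisms $M_{\xi}\rightarrow M_{\xi+r}$. In a measurable frame the
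action is a cocycle $c(r,\xi)\in GL_{n}(\C)$. We write $T_{r}$ for the induced
action on sections, $(T_{r}v)(\xi)=c(r,\xi)^{-1}v(\xi+r)$. Morphisms are
measurable equivariant bundle maps, up to null sets.

By ergodicity, morphisms have constant rank. So kernels, images and quotients
are modules, and the Jordan--H\"older theorem holds. An endomorphism has
constant characteristic polynomial, so the endomorphisms of a simple module are
the constant scalars. Invariant sections which are independent over $\C$ are
pointwise independent a.e., because a shortest relation among them, normalized
to have one coefficient $1$, has invariant coefficients. A module is
\emph{trivial} if it has a frame of invariant sections. For $t\in\R^{d}$, the
translate $\tau_{t}M$ is the module with fibres $M_{\xi+t}$.

Now fix an invariant field $\cV$. Its dimension is a.e.\ a constant $n$, and we
may assume $n\geq1$. For finite $D\subset\Lambda$, let $O(D)$ be the set of
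$\xi$ for which the restriction $\cV(\xi)\rightarrow\C^{D}$ is injective. These
sets increase with $D$ to a conull set, and $O(uD)=uO(D)$ for $u\in\Gamma$.
Taking at each $\xi$ the first $n$-element set $D$ with $\xi\in O(D)$, and the
basis dual to the evaluations on $D$, we get a measurable frame. With the shifts
in (\ref{eqField}), $\cV$ is thus a $\Lambda$-module.

Call a measurable set $\Omega\subset\R^{d}$ \emph{determining} if, for a.a.\
$\xi$, the only $g\in\cV(\xi)$ which vanishes on $\{r\mid\xi+r\in\Omega\}$ is
$g=0$. Let $\B$ be the unit ball.

\begin{lemma}
\label{LemDet}There is an $\varepsilon_{0}>0$ such that $\Omega$ is determining
whenever $|\B\setminus\Omega|<\varepsilon_{0}$.
\end{lemma}

\begin{proof}
Choose a finite $D$ and a bounded set $O_{0}\subset O(D)$ of positive measure.
After applying a power of $A^{-1}$ we may assume $O_{0}+D\subset\B$. Set
$\varepsilon_{0}=|O_{0}|/\#D$. If $|\B\setminus\Omega|<\varepsilon_{0}$, then
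$\xi+D\subset\Omega$ for a set of $\xi\in O_{0}$ of positive measure. These
$\xi$ have the required property. The property is measurable and
$\Lambda$-invariant in $\xi$, so it holds a.e.
\end{proof}

The next lemma is the central step. For $\gamma\in\Gb$ and finite sets
$D'\subset D\subset\Lambda$, let $M_{\gamma}(D,D')_{\xi}$ be the space of arrays
$a\colon\Lambda\times D\rightarrow\C$ such that
\begin{align}
a(\,\cdot\,,s)&\in\cV(\xi+\gamma s)&&(s\in D),\label{eqRow}\\
a(r,\,\cdot\,)&\in\cV\bigl(\gamma^{-1}(\xi+r)\bigr)\big|_{D}&&(r\in\Lambda),
\label{eqCol}\\
a(\,\cdot\,,s)&=0&&(s\in D').\notag
\end{align}
We call $a(\,\cdot\,,s)$ a row and $a(r,\,\cdot\,)$ a column. Shifting the
variable $r$ makes $M_{\gamma}(D,D')$ a submodule of $\bigoplus_{s\in
D}\tau_{\gamma s}\cV$.

\begin{lemma}
\label{LemConst}The rank $k(D,D')$ of $M_{\gamma}(D,D')$ does not depend on
$\gamma\in\Gb$. Moreover, $k(uD,uD')=k(D,D')$ for $u\in\Gamma$.
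\end{lemma}

\begin{proof}
Denote the rank by $k(\gamma)$. Expand the rows with $s\in D\setminus D'$ in a
measurable frame of $\cV$, and express (\ref{eqCol}) by means of the orthogonal
projection of $\C^{D}$ onto $\cV(\,\cdot\,)|_{D}$. Then
$M_{\gamma}(D,D')_{\xi}$ becomes the kernel of a countable system of linear
equations in $n\,\#(D\setminus D')$ unknowns. Each coefficient is a polynomial
in fixed measurable functions evaluated at $\xi+\gamma s$ and
$\gamma^{-1}(\xi+r)$. So each minor is a continuous function of $\gamma$ with
values in $L^{0}$. A minor which is nonzero in $L^{0}$ at $\gamma_{0}$ remains
so near $\gamma_{0}$. Since the rank of the system is a.e.\ constant in $\xi$,
we get
\begin{equation}
k(\gamma)\leq k(\gamma_{0})\qquad\text{for all }\gamma\text{ near }\gamma_{0}.
\label{eqUsc}
\end{equation}

For $u\in\Gamma$, the substitution $a(r,s)\mapsto a(u^{-1}r,s)$ maps
$M_{\gamma}(D,D')_{\xi}$ bijectively onto $M_{u\gamma}(D,D')_{u\xi}$, by
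(\ref{eqField}). Hence $k(u\gamma)=k(\gamma)$. Every coset $\Gamma\gamma$ is
dense in $\Gb$, so (\ref{eqUsc}) holds for all $\gamma$ and $\gamma_{0}$, and
$k$ is constant.

Finally, $a(r,s)\mapsto a(r,u^{-1}s)$ maps $M_{\gamma}(D,D')_{\xi}$ bijectively
onto $M_{\gamma u^{-1}}(uD,uD')_{\xi}$. This gives the second assertion.
\end{proof}

\begin{lemma}
\label{LemBound}There is an integer $N$ with the following property. For every
$\gamma\in\Gb$ and every finite $D\subset\Lambda$, some $\Lambda$-module of rank
at most $N$ has all the modules $\tau_{\gamma s}\cV$, $s\in D$, as quotients.
\end{lemma}

\begin{proof}
Fix a finite $D_{0}$ with $|2\B\setminus O(D_{0})|<\varepsilon_{0}$, and set
$N=n\,\#D_{0}$. Given $D$, choose $u\in\Gamma$ with $uD\subset\B$, and set
$D_{1}=uD\cup D_{0}$.

We claim that $k(D_{1},D_{0})=0$. By Lemma \ref{LemConst} we may take
$\gamma=1$. Let $a\in M_{1}(D_{1},D_{0})_{\xi}$. By (\ref{eqCol}), the column
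$a(r,\,\cdot\,)$ is zero whenever $\xi+r\in O(D_{0})$. So for $s\in uD$ the row
$a(\,\cdot\,,s)\in\cV(\xi+s)$ vanishes at all $r$ with $(\xi+s)+r\in
O(D_{0})+s$. The set $O(D_{0})+s$ is determining by Lemma \ref{LemDet}, since
$s\in\B$. Thus $a=0$ for a.a.\ $\xi$, as claimed. An array is therefore
determined by its rows in $D_{0}$, and $k(D_{1},\varnothing)\leq N$.

Set $D_{2}=u^{-1}D_{1}\supset D$. By Lemma \ref{LemConst}, the module
$M_{\gamma}(D_{2},\varnothing)$ has rank at most $N$. The morphism $a\mapsto
a(\,\cdot\,,s)$ from it to $\tau_{\gamma s}\cV$ has rank
$k(D_{2},\varnothing)-k(D_{2},\{s\})$, which is independent of $\gamma$. For
$\gamma=1$ it is onto, because the arrays $a(r,s)=g(r+s)$, $g\in\cV(\xi)$,
satisfy (\ref{eqRow}) and (\ref{eqCol}). Hence it is onto for every $\gamma$.
\end{proof}

The following lemma is a form of a known argument about cocycles which are
cohomologous to their translates; \emph{cf.}\ Moore and Schmidt \cite{MoSc80}
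and Conze and Lesigne \cite{CoLe88}.

\begin{lemma}
\label{LemCL}Let $K$ be $GL_{n}(\C)$ or the additive group $\C$, and let
$c\colon\Lambda'\times\R^{d}\rightarrow K$ be a measurable cocycle. For
$t\in\R^{d}$, let $\cA_{t}$ be the set of measurable $b\colon\R^{d}\rightarrow
K$ such that
\begin{equation}
b(\xi+r)\,c(r,\xi)=c(r,\xi+t)\,b(\xi)\qquad\text{a.e., for all }r\in\Lambda'.
\label{eqCL}
\end{equation}
Suppose that every $\cA_{t}$ is nonempty, and that $\cA_{0}$ consists of the
constants in the centre of $K$. Then $c$ is cohomologous to a homomorphism
$\Lambda'\rightarrow K$.
\end{lemma}

\begin{proof}
The pairs $(b,t)$, with $b$ measurable and $K$-valued, form a Polish group under
\[
(b,t)(b',t')=\bigl(b(\,\cdot+t')\,b',\,t+t'\bigr).
\]
The set $\cA=\{(b,t)\mid b\in\cA_{t}\}$ is the centralizer of the commuting
elements $(c(r,\cdot),r)$, so it is a closed subgroup. The projection
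$\cA\rightarrow\R^{d}$ is onto, hence open by the open mapping theorem. Its
kernel $\cA_{0}$ is central and isomorphic to $\C^{\ast}$ or $\C$. Thus $\cA$ is
locally compact. The commutator in $\cA$ descends to a continuous map
$\R^{d}\times\R^{d}\rightarrow\cA_{0}$ which is trivial on
$\R^{d}\times\Lambda'$. So $\cA$ is abelian.

Every locally compact abelian extension with quotient $\R^{d}$ splits
\cite{Mos67}. Let $t\mapsto(b_{t},t)\in\cA$ be a continuous homomorphism, and
take $b_{t}(\xi)$ jointly measurable. Then
$b_{s+t}(\xi)=b_{s}(\xi+t)b_{t}(\xi)$ for a.a.\ $(s,t,\xi)$. By Fubini's theorem
there is a $\xi_{0}$ such that $f(y)=b_{y-\xi_{0}}(\xi_{0})$ satisfies
$b_{s}(y)=f(y+s)f(y)^{-1}$ for a.a.\ $(s,y)$. Set
$c'(r,\xi)=f(\xi+r)^{-1}c(r,\xi)f(\xi)$. Now (\ref{eqCL}) reads
$c'(r,\xi+s)=c'(r,\xi)$ for a.a.\ $(s,\xi)$, so $c'$ does not depend on $\xi$.
\end{proof}

\begin{lemma}
\label{LemTriv}There is an integer $L\geq1$ such that $\cV$ is trivial as an
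$L\Lambda$-module.
\end{lemma}

\begin{proof}
We use two elementary facts. First,
\begin{equation}
\text{every }t\in\R^{d}\text{ is a sum of }2d\text{ vectors }\gamma s,\quad
\gamma\in\Gb,\ s\in\Lambda.\label{eqGen}
\end{equation}
Indeed, the map $w\mapsto\sum_{i=1}^{d}(e^{w_{i}X}e_{i}-e_{i})$ has derivative
$X$ at $0$. So its image contains a neighbourhood of $0$, and we then apply
powers of $A$. Second, for $m\geq1$,
\begin{equation}
(A^{m}-1)\Lambda\supset L_{m}\Lambda,\qquad L_{m}:=|\det(A^{m}-1)|\neq0,
\label{eqAdj}
\end{equation}
since the adjugate of $A^{m}-1$ is an integer polynomial in $A$.

\emph{Step 1: the composition factors.} Let $S$ be a composition factor of the
$\Lambda$-module $\cV$, and let $t=\gamma s$. By Lemma \ref{LemBound}, the $N+1$
simple modules $\tau_{jt}S$, $0\leq j\leq N$, are composition factors of one
module of rank at most $N$. Two of them are isomorphic, and hence
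$\tau_{N!\,t}S\cong S$. The $t$ with $\tau_{t}S\cong S$ form a group, which is
all of $\R^{d}$ by (\ref{eqGen}). By Lemma \ref{LemCL}, $S$ is given by a
constant representation of $\Lambda$. As $S$ is simple and $\Lambda$ is abelian,
this is a single homomorphism $\chi\colon\Lambda\rightarrow\C^{\ast}$.

Two homomorphisms $\chi,\chi'$ give isomorphic modules exactly when
$\chi'(r)/\chi(r)=f(\xi+r)/f(\xi)$ for a measurable nonvanishing $f$. By
continuity of translation in $L^{0}$, this means that
$\chi'(r)=\chi(r)e^{\zeta\cdot r}$ for some $\zeta\in\C^{d}$.

Let $A^{\ast}M$ denote the module with fibres $M_{A\xi}$, on which $r$ acts as
$Ar$. By (\ref{eqField}), $A^{\ast}\cV\cong\cV$. So $A^{\ast}$ permutes the
composition factors, and $\chi(A^{m}r)=\chi(r)e^{\zeta\cdot r}$ for some
$m\geq1$ and some $\zeta$. Replace $\chi(r)$ by $\chi(r)e^{-\zeta'\cdot r}$,
where $(A^{m}-1)^{T}\zeta'=\zeta$. Then $\chi\circ A^{m}=\chi$, and $\chi=1$ on
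$L_{m}\Lambda$ by (\ref{eqAdj}).

Hence there is an $L$ such that, for $\Lambda'=L\Lambda$, all composition
factors of the $\Lambda'$-module $\cV$ are trivial. The same then holds for the
dual module $\cV^{\ast}$.

\emph{Step 2: the extension classes.} Let $H^{1}$ be the vector space of
measurable additive cocycles $\Lambda'\times\R^{d}\rightarrow\C$ modulo
coboundaries. The operations $\tau_{t}$ and $A^{\ast}$ act linearly on it, and
$A^{\ast}\tau_{t}=\tau_{A^{-1}t}A^{\ast}$.

Let $M$ be a $\Lambda'$-module, let $v_{1},\dots,v_{a}$ be a basis of its
invariant sections, and let $M_{1}$ be the submodule they span. If a section $v$
has invariant image in $M/M_{1}$, then
\[
T_{r}v-v=\sum_{i}\kappa_{i}(r,\,\cdot\,)\,v_{i},\qquad r\in\Lambda',
\]
and the $\kappa_{i}$ are cocycles. Let $\cK(M)\subset H^{1}$ be the span of the
classes obtained in this way. It has three properties.
\begin{itemize}
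\item[(a)] $\dim\cK(M)\leq(\operatorname{rank}M)^{2}$. For the classes depend
only on the image of $v$ in $M/M_{1}$, and they depend on it linearly.
\item[(b)] If $M'\subset M$, then $\cK(M')\subset\cK(M)$. For a basis of the
invariant sections of $M'$ extends to one for $M$.
\item[(c)] If $\cK(M)=0$ and all composition factors of $M$ are trivial, then
$M$ is trivial. Otherwise $M/M_{1}$ would have a nonzero invariant section. A
lift $v$ of it could be corrected by a section of $M_{1}$ so as to become
invariant, contrary to the definition of $M_{1}$.
\end{itemize}

Set $\cK=\cK(\cV^{\ast})$, so that $A^{\ast}\cK=\cK$. By (c), it remains to
prove $\cK=0$.

For $\gamma\in\Gb$, set $\cK_{\gamma}=\sum_{s\in\Lambda}\tau_{\gamma s}\cK$. By
the dual of Lemma \ref{LemBound}, any finitely many of the modules $\tau_{\gamma
s}\cV^{\ast}$ embed in one module of rank at most $N$. Therefore
$\dim\cK_{\gamma}\leq N^{2}$, by (a) and (b). Since $A$ commutes with $\gamma$,
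the space $\cK_{\gamma}$ is invariant under $A^{\ast}$. So the eigencharacters
of the representation $s\mapsto\tau_{\gamma s}$ of $\Lambda$ on $\cK_{\gamma}$
are permuted by $A$. They are then fixed by $A^{m}$ for $m=(N^{2})!$, and they
are trivial on $L_{m}\Lambda$. Thus
\[
(\tau_{L_{m}\gamma s}-1)^{N^{2}}\cK=0\qquad\text{for all }\gamma\in\Gb,\
s\in\Lambda.
\]
The operators $\tau_{t}$ commute. By (\ref{eqGen}), it follows that
$(\tau_{t}-1)^{\nu}=0$ on $\widetilde{\cK}=\sum_{t'\in\R^{d}}\tau_{t'}\cK$ for
\emph{every} $t\in\R^{d}$, where $\nu=2dN^{2}$.

On $\widetilde{\cK}$, the commuting operators $\lambda(t)=\log\tau_{t}$ are
therefore defined. They are additive in $t$, and $\lambda(t)^{\nu}=0$. By
polarization, $\lambda(t_{1})\cdots\lambda(t_{\nu})=0$ for all $t_{i}$. Suppose
$0\neq\kappa\in\cK$. A longest nonzero product
$\lambda(t_{1})\cdots\lambda(t_{j})\kappa$ is then a nonzero class fixed by all
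$\tau_{t}$. By Lemma \ref{LemCL} with $K=\C$, this class contains a homomorphism
$\Lambda'\rightarrow\C$. As $\Lambda'\subset\Q^{d}$, the homomorphism is the
restriction of a real-linear function on $\R^{d}$, and it is the coboundary of
that function. This contradiction shows $\cK=0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{ThmField}}]
By Lemma \ref{LemTriv}, the $L\Lambda$-invariant sections of $\cV$ form an
$n$-dimensional space which spans almost every fibre. The group
$\Lambda/L\Lambda$ acts on this space by
$(T_{s}v)(\xi)(r)=v(\xi+s)(r-s)$, and the action is diagonalizable. The
equations $T_{s}v=\chi(s)^{-1}v$ say precisely that
\[
v(\xi)(s)=\chi(s)h(\xi+s),\qquad\text{where }h(\xi)=v(\xi)(0).
\]
Let $\cH_{\chi}$ be the space of those $h$ for which this formula defines a
section of $\cV$. If $h\in\cH_{\chi}$ and $u\in\Gamma$, then by
(\ref{eqField}) the function $s\mapsto\chi(us)h(u\xi+us)$ is in $\cV(\xi)$. So
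$h\circ u\in\cH_{\chi\circ u}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{ThmMain}}]
Let $\Gamma_{+}=\{A^{i}B^{j}\mid i,j\geq0\}$. Applying refinability to a
countable dense subset of $V$, we find that, for a.a.\ $\xi$,
\begin{equation}
g\in J(u\xi)\ \Longrightarrow\ g\circ u\in J(\xi),\qquad u\in\Gamma_{+}.
\label{eqJ}
\end{equation}
Define
\[
\cV(\xi)=\{g\in\C^{\Lambda}\mid(g\circ u^{-1})|_{\Z^{d}}\in J(u\xi)\text{ for
all }u\in\Gamma_{+}\}.
\]
By (\ref{eqJ}), it is enough to impose the condition for the multiples of any
one element of $\Gamma_{+}$. This gives both identities in (\ref{eqField}). It
is also enough to impose it for the powers of $C$, so $\cV(\xi)$ is the inverse
limit of
\begin{equation}
J(\xi)\longleftarrow J(C\xi)\longleftarrow J(C^{2}\xi)\longleftarrow\cdots.
\label{eqInv}
\end{equation}

There is an $r$ such that $\dim J\leq r$ on a set of positive measure. Since $C$
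is ergodic on $\T^{d}$, infinitely many terms in (\ref{eqInv}) have dimension at
most $r$, for a.a.\ $\xi$. Hence $\dim\cV(\xi)\leq r$. Moreover, the images of
the later terms in any given term stabilize, and $\cV(\xi)$ maps onto each
stable image. It follows that $\cV(\xi)|_{D}$ is a decreasing intersection of
measurable subspaces of $\C^{D}$. So $\cV$ is an invariant field.

Let $J_{m}(\xi)$ be the image of $J(C^{m}\xi)$ in $J(\xi)$, and let
$J_{\infty}(\xi)=\cV(\xi)|_{\Z^{d}}$ be the stable image. The fibre spaces of
$V^{(m)}$ are the closures of the $J_{m}(\xi)$, so those of $V^{(\infty)}$ are
the $J_{\infty}(\xi)$.

\emph{Ad} (\ref{Main1}): Apply Theorem \ref{ThmField}. Each $\chi$ has the form
$\chi(k)=e^{-2\pi i\theta\cdot k}$ on $\Z^{d}$, with $\theta\in\Q^{d}/\Z^{d}$.
Let $\cH_{\theta}$ be the sum of the corresponding spaces $\cH_{\chi}$. Then
$J_{\infty}(\xi)\subset\ell^{2}$ is spanned by the sequences $e^{-2\pi
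i\theta\cdot k}h_{\theta,j}(\xi+k)$. Choose coefficients measurably for $\xi$ in
the unit cube, and extend them periodically. This shows that the fibres of $f$
lie in $J_{\infty}$ exactly when (\ref{eqSpline}) holds. Finally, $\dim
J_{\infty}(\xi)\leq\dim J_{\infty}(C\xi)$, so this dimension is constant by
ergodicity.

\emph{Ad} (\ref{Main2}): The periodic sets $Y_{m}=\{\xi\mid
J_{m}(\xi)=J_{\infty}(\xi)\}$ increase to a conull set. For $f\in V$, the
function $\hat{f}\circ C^{m}$ has the form (\ref{eqSpline}) on $Y_{m}$. Since
$\cH\circ C^{-m}=\cH$, the assertion holds with $Y=C^{m}Y_{m}$ and $\ell=L|\det
C|^{m}$, for $m$ large and $L$ as in Lemma \ref{LemTriv}.

\emph{Ad} (\ref{Main3}): If $V^{(1)}=V$, all the maps in (\ref{eqInv}) are
bounded with dense range. So $V^{(m)}=V$ for all $m$. In the case of
(\ref{eqRef}) we have $\Phi(C\xi)=m_{A}(B\xi)m_{B}(\xi)\Phi(\xi)$, and this
gives $J_{1}=J$ when the filters are invertible.
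\end{proof}

\begin{remark}
\label{RemNoL2}Square summability played no part in the construction of $\cV$.
Let $\Phi\colon\R^{d}\rightarrow\C^{r}$ be any measurable solution to
(\ref{eqRef}), and let $J(\xi)\subset\C^{\Z^{d}}$ be spanned by the components
of $(\Phi(\xi+k))_{k}$. Then the description of $J_{\infty}$ is unchanged, and
conclusion (\ref{Main2}) holds for the components of $\Phi$, with
$Y=C^{m}Y_{m}$.
\end{remark}

\section{\label{Wave}Scalar wavelet filters}

With one generator, Theorem \ref{ThmMain} becomes a dichotomy.

\begin{theorem}
\label{ThmScalar}Let $0\neq\varphi\in L^{2}(\R^{d})$ satisfy
\textup{(\ref{eqRef})} with scalar measurable filters. Then one of the following
holds.
\begin{enumerate}
\item \label{Sc1}$\hat{\varphi}(\xi)=e^{-2\pi i\theta\cdot\xi}P(\xi)h(\xi)$,
where $P$ is periodic and nonzero a.e., $h$ is a joint eigenfunction for
composition with $\Gb$, and $\theta\in\Q^{d}/\Z^{d}$ is fixed by $A^{T}$ and
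$B^{T}$.

\item \label{Sc2}For every $\varepsilon>0$, the set $\{\hat{\varphi}\neq0\}$ is
contained, up to a null set, in an $\ell\Z^{d}$-periodic set of density
$<\varepsilon$, for some $\ell$. Both filters vanish on sets of positive
measure.
\end{enumerate}
For $d=1$, $A=p$, $B=q$, case \textup{(\ref{Sc1})} is formula
\textup{(\ref{eqI.3})}, with $\operatorname{Re}\alpha>\frac{1}{2}$.
\end{theorem}

\begin{proof}
Let $V$ be generated by $\varphi$. Its core has multiplicity $1$ or $0$. In the
first case $J=J_{\infty}$, and the field $\cV$ has dimension $\lim_{m}\dim
J_{\infty}(C^{m}\xi)=1$. So Theorem \ref{ThmField} produces one $\Gamma$-fixed
character and one function $h$. This gives (\ref{Sc1}). On the line,
$h(s\xi)=s^{-\alpha}h(\xi)$ for all $s>0$, and square summability of the fibres
gives $\operatorname{Re}\alpha>\frac{1}{2}$.

In the second case $\cH=0$, and Theorem \ref{ThmMain}(\ref{Main2}) puts
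$E=\{\hat{\varphi}\neq0\}$ inside an $\ell\Z^{d}$-periodic set $Y'$ of density
$\delta<\varepsilon$. Suppose that $m_{A}\neq0$ a.e. Then $AE=E$, so
$1_{E}\leq1_{Y'}\circ A^{j}$ for all $j$. The right-hand side tends weakly to
the constant $\delta$, which we may take $<1$. Thus $E$ is null, a
contradiction. The same applies to $m_{B}$.
\end{proof}

In case (\ref{Sc1}), almost every fibre of $\varphi$ is nonzero. Therefore
\[
m_{u}(\xi)=\lambda_{u}\,e^{-2\pi i(u^{T}\theta-\theta)\cdot\xi}\,
\frac{P(u\xi)}{P(\xi)},\qquad u=A,B,
\]
where $h\circ u=\lambda_{u}h$. So a single measurable function $P$ makes both
filters cocycle equivalent to monomials.

\begin{example}
Let $d=1$, and let $\hat{\varphi}$ be bounded, equal to $1$ on
$[-\frac{1}{3},\frac{1}{3}]$, and zero outside $[-\frac{2}{3},\frac{2}{3}]$.
Then (\ref{eqI.1}) holds for every $N\geq2$, with
$m_{N}(\xi)=\sum_{k}\hat{\varphi}(N(\xi+k))$. This includes Meyer's scaling
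functions. It shows that case (\ref{Sc2}) involves arbitrary functions, and that
the exceptional set in Theorem \ref{ThmMain}(\ref{Main2}) cannot be dispensed
with. We do not attempt a finer description of that case.
\end{example}

\begin{corollary}
Let $\varphi\in L^{2}(\R)$ satisfy \textup{(\ref{eqI.1})} for two
multiplicatively independent scales, with at least one non-singular filter. If
$\hat{\varphi}\in C^{\infty}$ and $\hat{\varphi}(0)\neq0$, then the integer
translates of $\varphi$ span the space of square-integrable polynomial splines
of some degree, with simple knots at $\theta+\Z$.
\end{corollary}

\begin{proof}
We have (\ref{eqI.3}), and $c_{\pm}\neq0$ since $\hat{\varphi}(0)\neq0$. The
quotient $\hat{\varphi}(\xi+1)/\hat{\varphi}(\xi)$ is smooth near $0$, and so
$|\xi|^{\alpha}/c_{\pm}$ is smooth there. Hence $\alpha$ is a positive integer
and $h(\xi)=c\,\xi^{-\alpha}$. The fibres of $\varphi$ are then proportional to
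those of the B-spline of order $\alpha$ translated by $\theta$.
\end{proof}

\section{\label{Loca}Localized scaling vectors}

We now assume that the generators have real-analytic Fourier transforms, as they
do if they decay exponentially. The exceptional set then disappears, even when
the filters are singular. Write $\partial=(2\pi i)^{-1}\nabla$.

\begin{theorem}
\label{ThmLoc}Let $\varphi_{1},\dots,\varphi_{r}$ be tempered distributions on
$\R^{d}$ whose Fourier transforms are real-analytic functions of polynomial
growth. Suppose that \textup{(\ref{eqRef})} holds, with arbitrary measurable
periodic matrices.
\begin{enumerate}
\item \label{Loc1}There are a polynomial $Q\neq0$ and an integer $\ell\geq1$
such that every $Q(\partial)\varphi_{i}$ is supported in $\ell^{-1}\Z^{d}$.

\item \label{Loc2}If $\varphi_{i}$ has compact support, there are finitely many
rational affine hyperplanes such that $\varphi_{i}$ is a polynomial on each
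component of the complement of their union.
\end{enumerate}
\end{theorem}

We use the notation of Remark \ref{RemNoL2}, and assume $\Phi\neq0$. By
analyticity, each $\dim J_{m}(\xi)$ is a.e.\ constant. So there is an $m$ with
$J_{m}=J_{\infty}$ a.e., and
\begin{equation}
\hat{\varphi}_{i}=\sum_{j}P_{ij}h_{j}\qquad\text{a.e.\ on }\R^{d},
\label{eqExact}
\end{equation}
with $\ell\Z^{d}$-periodic $P_{ij}$. So far the $h_{j}$ are only known to be
measurable.

\begin{lemma}
\label{LemRat}There is a polynomial $Q\neq0$ such that $Q\circ A$ is a constant
multiple of $Q$, and $Q\cH$ consists of polynomials.
\end{lemma}

\begin{proof}
\emph{Step 1: a functional equation.} Let $\Psi=\Phi\circ C^{m}$. The characters
$\chi$ are trivial on $L\Z^{d}$. So for $h\in\cH$ and a.a.\ $\xi$, every linear
relation among the vectors $\Psi(\xi+k)$, $k\in L\Z^{d}$, also holds among the
numbers $h(\xi+k)$.

Choose $F\subset L\Z^{d}$ of maximal cardinality such that the vectors
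$\Psi(\xi+k)$, $k\in F$, are independent for generic $\xi$. The translates of
$F$ in $L\Z^{d}$ have the same property. Set $F_{i}=F+RLe_{i}$, with the integer
$R$ so large that every $\mathbf{k}=(k_{1},\dots,k_{d})\in
F_{1}\times\dots\times F_{d}$ is a basis of $\R^{d}$. Cramer's rule gives
real-analytic functions $b_{i}\not\equiv0$ and $b_{i,k}$ such that
\[
b_{i}(\xi)h(\xi)=\sum_{k\in F_{i}}b_{i,k}(\xi)h(\xi+k),\qquad h\in\cH.
\]
Apply this to $h\circ e^{w_{i}X}\in\cH$, and replace $\xi$ by $e^{-w_{i}X}\xi$.
This relates $h(\xi)$ to the values $h(\xi+e^{w_{i}X}k)$. Substitute these
relations into one another for $i=1,\dots,d$, and clear denominators. We obtain
\begin{equation}
b(\xi,w)h(\xi)=\sum_{\mathbf{k}}b_{\mathbf{k}}(\xi,w)\,
h\bigl(\xi+y_{\mathbf{k}}(w)\bigr),\qquad
y_{\mathbf{k}}(w)=\sum_{i=1}^{d}e^{w_{i}X}k_{i},\label{eqFE}
\end{equation}
for all $w\in\R^{d}$ and a.a.\ $\xi$. The coefficients are real-analytic on
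$\R^{2d}$, and $b\not\equiv0$. Since $X$ is invertible, every $y_{\mathbf{k}}$
is a diffeomorphism on a small ball $W$ around $0$.

\emph{Step 2: regularity.} The set $O=\{\xi\mid b(\xi,\,\cdot\,)\not\equiv0\}$
is open and conull. Let $\xi_{0}\in O$. Choose $w_{0}\in W$ such that
$b(\xi_{0},w_{0})\neq0$ and all the points $\xi_{0}+y_{\mathbf{k}}(w_{0})$ are
in $O$. For $\xi$ near $\xi_{0}$, consider the set of $w$ near $w_{0}$ for which
some $|h(\xi+y_{\mathbf{k}}(w))|$ exceeds a number $M$. Its measure tends to $0$
as $M\rightarrow\infty$, uniformly in $\xi$. Taking $w$ outside this set in
(\ref{eqFE}), we see that $h$ is essentially bounded near $\xi_{0}$. So $h\in
L_{\mathrm{loc}}^{\infty}(O)$.

Now divide (\ref{eqFE}) by $b$, and read it as an identity of distributions near
$(\xi_{0},w_{0})$. The analytic wave front set of a pullback by an analytic
submersion is conormal to the fibres, and multiplication by an analytic function
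does not enlarge it \cite[\S\S8.4--8.5]{Hor83}. So the wave front set of the
left-hand side consists of covectors $(\eta,0)$, and that of the right-hand side
of covectors $(\eta,y_{\mathbf{k}}'(w)^{T}\eta)$, with $\eta\neq0$. No covector
has both forms. Hence $h$ is real-analytic on $O$.

Finally, choose $w\in W$ with $b(\,\cdot\,,w)\not\equiv0$ and all
$y_{\mathbf{k}}(w)\in O$. Then (\ref{eqFE}) shows that $h$ is meromorphic near
$\xi=0$.

\emph{Step 3: rationality.} Let $Q_{0}$ be a least common denominator for $\cH$
in the factorial ring of holomorphic germs at $0$. As $\cH$ is
$\Gamma$-invariant, $Q_{0}\circ u$ is a unit times $Q_{0}$ for each
$u\in\Gamma$. Write $Q_{0}\circ A^{-1}=\lambda eQ_{0}$, with
$\lambda\in\C^{\ast}$ and $e(0)=1$. The product $\prod_{j\geq0}e\circ A^{-j}$
converges to a unit, and $Q=Q_{0}\prod_{j\geq0}e\circ A^{-j}$ satisfies $Q\circ
A^{-1}=\lambda Q$.

Composition with $A^{-1}$ is thus an automorphism of the finite-dimensional
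space of holomorphic germs $\C Q+Q\cH$. Its eigenvalues on the homogeneous
polynomials of degree $j$ tend to $0$ as $j\rightarrow\infty$. So this space
consists of polynomials. If $\mathbf{h}$ is the column $(h_{j})$, then
$Q\mathbf{h}$ agrees near $0$ with a column of polynomials. Both columns satisfy
the same equation $\mathbf{f}\circ A^{-1}=T\mathbf{f}$, with a constant
invertible matrix $T$. Hence they agree a.e.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{ThmLoc}}]
\emph{Ad} (\ref{Loc1}): By (\ref{eqExact}) and Lemma \ref{LemRat},
$Q\hat{\varphi}_{i}$ is a polynomial in $\xi$ with $\ell\Z^{d}$-periodic
coefficients. It is annihilated by a power of the difference operator with step
$\ell e_{j}$. Therefore $(e^{-2\pi i\ell x_{j}}-1)^{M}Q(\partial)\varphi_{i}=0$
for some $M$ and all $j$, which proves (\ref{Loc1}).

\emph{Ad} (\ref{Loc2}): Let $\varphi=\varphi_{i}\neq0$ have compact support. By
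(\ref{Loc1}), after cancelling common factors,
\begin{equation}
Q_{1}(\xi)\hat{\varphi}(\xi)=\sum_{x}p_{x}(\xi)e^{-2\pi ix\cdot\xi},\qquad
\xi\in\C^{d}.\label{eqExp}
\end{equation}
Here $x$ runs over finitely many rational points, $Q_{1}$ divides $Q$, and
$Q_{1}$ and the polynomials $p_{x}$ have no common factor. Let $\Sigma$ be an
irreducible component of $\{Q_{1}=0\}$. The sum in (\ref{eqExp}) vanishes on
$\Sigma$, but not all the $p_{x}$ do.

It follows that $(x-x')\cdot\xi$ is constant on $\Sigma$ for some $x\neq x'$. We
recall the classical argument. Take a shortest relation among the exponentials
over the function field of $\Sigma$, divide by one term, and differentiate. By
minimality, some $e^{-2\pi i(x-x')\cdot\xi}$ is a rational function on $\Sigma$.
If the exponent were not constant, this function would have an essential
singularity at a point at infinity of some algebraic curve in $\Sigma$.

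So $\Sigma$ is a hyperplane with rational normal. It contains $0$, because the
contraction $A^{-1}$ permutes the components of $\{Q=0\}$. Thus $Q_{1}$ is a
constant times a product of linear forms $v_{j}\cdot\xi$, with $v_{j}\in\Z^{d}$.
Multiplying (\ref{eqExp}) by more such forms and changing signs, we may assume
that $v_{1},\dots,v_{k}$ span $\R^{d}$ and lie in an open half-space. Then
$\sigma=\prod_{j}(v_{j}\cdot\nabla)\varphi$ is a finite sum of derivatives of
point masses at rational points.

Let $G$ be the image of Lebesgue measure on $\R_{+}^{k}$ under $t\mapsto\sum
t_{j}v_{j}$. This truncated power is a fundamental solution of
$\prod_{j}(v_{j}\cdot\nabla)$, and it is a polynomial on each component of the
complement of the hyperplanes spanned by the $v_{j}$ \cite{BHR93}. Since
$\varphi$ has compact support, $\varphi=G\ast\sigma$, and (\ref{Loc2}) follows.
\end{proof}

\begin{remark}
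Independence of the scales is essential: the Daubechies scaling functions are
refinable for $2$ and $4$. On the other hand, take the Gaussian pairs of Example
\ref{ExPairs}, and suppose that one of the two integers has no real power. A
rational line in $\{Q=0\}$ would have a finite $\Gamma$-orbit, by Step 3 above,
and this is impossible. So $Q_{1}$ is constant, and every compactly supported
$\varphi_{i}$ is supported in a finite set.
\end{remark}

\section{\label{Comm}Commuting transfer operators and their harmonic functions}

Let $p,q\geq2$ be multiplicatively independent. For $N=p,q$, let
$g_{N}\colon\T\rightarrow[0,1]$ satisfy Keane's normalization
$\sum_{Ny=x}g_{N}(y)=1$ \cite{Kea72}, and set
\[
(R_{N}f)(x)=\sum_{Ny=x}g_{N}(y)f(y).
\]
No scaling function and no low-pass condition is assumed. The two operators
commute if and only if
\begin{equation}
g_{p}(x)g_{q}(px)=g_{q}(x)g_{p}(qx).\label{eqComm}
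\end{equation}

\begin{example}
\label{ExHur}Let $\alpha>1$, and let $F\subset\Q/\Z$ be a nonempty finite set
with $pF=qF=F$. Let $a_{c}^{+},a_{c}^{-}>0$, $c\in F$, be constant along the
orbits of $p$ and $q$. Set
\begin{equation}
Z(x)=\sum_{c\in F}\ \sum_{\xi\equiv x-c}a_{c}^{\operatorname{sgn}\xi}\,
|\xi|^{-\alpha},\qquad g_{N}(x)=\frac{Z(x)}{N^{\alpha}Z(Nx)}.\label{eqHur}
\end{equation}
The inner sum is over the real $\xi$ congruent to $x-c$ modulo $1$, and it is a
combination of two Hurwitz zeta functions. We have the Kubert identity
$\sum_{Ny=x}Z(y)=N^{\alpha}Z(x)$ (\emph{cf.}\ \cite{Mil83}). So the $g_{N}$ are
normalized, and (\ref{eqComm}) is clear. Near $c\in F$, the function $Z(c+\xi)$
is $a_{c}^{\pm}|\xi|^{-\alpha}$ plus a smooth function. Hence the $g_{N}$ extend
to Lipschitz functions on $\T$ with finitely many zeros.
\end{example}

\begin{theorem}
\label{ThmComm}Let $g_{p}$ and $g_{q}$ be H\"older continuous and normalized,
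with $g_{p}>0$ a.e., and suppose that $R_{p}R_{q}=R_{q}R_{p}$.
\begin{enumerate}
\item \label{Co1}Either $g_{p}\equiv1/p$ and $g_{q}\equiv1/q$, or the weights
are those of Example \textup{\ref{ExHur}}.

\item \label{Co2}In the second case, the solutions $h\in L^{\infty}(\T)$ to
$R_{p}h=R_{q}h=h$ are the quotients $Z'/Z$, where $Z'$ is formed as in
\textup{(\ref{eqHur})} with arbitrary complex coefficients which are constant
along orbits. The dimension of this space is twice the number of orbits in $F$.
\end{enumerate}
\end{theorem}

Besides Theorem \ref{ThmScalar}, we need two known results. A proper closed
subset of $\T$ which is invariant under multiplication by $p$ and $q$ is finite
(Furstenberg \cite{Fur67}). A probability measure which is invariant and jointly
ergodic for these two maps is either Haar measure, or has entropy zero for both
(Rudolph \cite{Rud90}, Johnson \cite{Joh92}).

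\begin{proof}
Assume that the weights are not both constant.

\emph{Step 1: cycles.} Let $F$ be the union of all finite sets $F_{0}$ such that
$pF_{0}=qF_{0}=F_{0}$ and $g_{p}=g_{q}=1$ on $F_{0}$. Its points are rational.
Its closure is invariant and lies in $\{g_{p}=1\}\neq\T$, so $F$ is finite.

Call a nonempty closed set $K\subset\T$ \emph{absorbing} if, for $N=p,q$, the
conditions $Ny\in K$ and $g_{N}(y)>0$ imply $y\in K$. We claim that every
absorbing set meets $F$. In particular, $F\neq\varnothing$.

The commuting maps $R_{p}^{\ast}$ and $R_{q}^{\ast}$ preserve the probability
measures on $K$. By the Markov--Kakutani theorem they have common fixed points.
Let $\nu$ be an extreme one. The identity $R_{N}(f_{1}\cdot
f_{2}(N\,\cdot\,))=f_{2}R_{N}f_{1}$ shows that $\nu$ is invariant under $p$ and
$q$. It also shows that the restriction of $\nu$ to a jointly invariant set is
again fixed, so $\nu$ is jointly ergodic. Finally, it shows that $g_{N}(y)$ is
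the conditional probability of $y$ given $Ny$, so the entropy of $\nu$ for
multiplication by $N$ is $-\int\log g_{N}\,d\nu$. If $\nu$ were Haar measure, we
would have $g_{N}\equiv1/N$. Hence both entropies vanish, and $g_{p}=g_{q}=1$ on
the support of $\nu$. This support is then finite and contained in $F$, which
proves the claim.

\emph{Step 2: scaling functions.} By (\ref{eqComm}), the rule
$g_{MN}(x)=g_{M}(x)g_{N}(Mx)$ defines normalized weights $g_{N}$ for all
$N=p^{i}q^{j}$. Choose powers $p_{1}$ of $p$ and $q_{1}$ of $q$ which fix $F$
pointwise. For $c\in F$, set
\[
W_{c}(\xi)=\prod_{j=1}^{\infty}g_{p_{1}}(c+p_{1}^{-j}\xi)
=\lim_{j\rightarrow\infty}g_{p_{1}^{j}}(c+p_{1}^{-j}\xi),\qquad\xi\in\R.
\]
By the H\"older condition, $W_{c}$ is continuous and positive a.e., and
$W_{c}(0)=1$. In the identity
$g_{p_{1}^{j}}(y)g_{N}(p_{1}^{j}y)=g_{N}(y)g_{p_{1}^{j}}(Ny)$, put
$y=c+p_{1}^{-j}\xi$ and let $j\rightarrow\infty$. This gives
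\begin{equation}
W_{Nc}(N\xi)=g_{N}(c+\xi)\,W_{c}(\xi).\label{eqW}
\end{equation}
If $\xi\equiv x-c$, then $c+p_{1}^{-j}\xi$ is a preimage of $x$ under
$p_{1}^{j}$. Finitely many distinct pairs $(c,\xi)$ give distinct preimages for
large $j$. Therefore
\begin{equation}
h_{0}(x):=\sum_{c\in F}\ \sum_{\xi\equiv x-c}W_{c}(\xi)\leq1.\label{eqh0}
\end{equation}

So $W_{c}^{1/2}$ is in $L^{2}(\R)$. By (\ref{eqW}), it satisfies (\ref{eqI.1})
for $p_{1}$ and $q_{1}$, with a non-singular filter. Theorem \ref{ThmScalar}
yields
\[
W_{c}(\xi)=\frac{a_{c}^{\operatorname{sgn}\xi}\,|\xi|^{-\alpha_{c}}}
{Z_{c}(c+\xi)},\qquad\text{and hence}\qquad
g_{p_{1}}(x)=\frac{Z_{c}(x)}{p_{1}^{\alpha_{c}}Z_{c}(p_{1}x)},
\]
with $\alpha_{c}>1$, $a_{c}^{\pm}>0$, and $Z_{c}$ positive and measurable on
$\T$.

For $c,c'\in F$, the quotient $\rho=Z_{c}/Z_{c'}$ satisfies
$\rho(p_{1}x)=p_{1}^{\alpha_{c'}-\alpha_{c}}\rho(x)$. Multiplication by $p_{1}$
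preserves Haar measure and is ergodic. So $\alpha_{c}=\alpha_{c'}$, and $\rho$
is constant. After rescaling the $a_{c}^{\pm}$, we may write $\alpha_{c}=\alpha$
and $Z_{c}=Z$. Then (\ref{eqW}) becomes
\[
g_{N}(x)=\frac{a_{Nc}^{\pm}}{a_{c}^{\pm}}\cdot\frac{Z(x)}{N^{\alpha}Z(Nx)}.
\]
The first factor is therefore independent of $c$ and of the sign. Its product
over $c\in F$ is $1$, so it equals $1$.

\emph{Step 3: identification of $Z$.} Since $W_{c}\leq1$ on $[1,2]$, the
function $1/Z$ is essentially bounded. So $W_{c}(\xi)=O(|\xi|^{-\alpha})$, and
$h_{0}$ is continuous. By (\ref{eqW}), $R_{p}h_{0}=R_{q}h_{0}=h_{0}$. The set
where $h_{0}$ attains its minimum is then absorbing, so it meets $F$. But
$h_{0}=1$ on $F$. By (\ref{eqh0}), $h_{0}\equiv1$, and this says that $Z$ is
given by (\ref{eqHur}). We have proved (\ref{Co1}).

\emph{Step 4: harmonic functions.} We use the boundary representation by paths,
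as in \cite{CoRa90} and \cite{DuJo06}. For a bounded measurable function $b$ on
$F\times\R$, set
\[
\cP b(x)=\sum_{c\in F}\ \sum_{\xi\equiv x-c}W_{c}(\xi)\,b(c,\xi).
\]
Consider the Markov chain with transition operator $R_{p_{1}}$, started at $x$.
For $\xi\equiv x-c$, the path $(c+p_{1}^{-j}\xi)_{j\geq0}$ has probability
$W_{c}(\xi)$. These paths have total probability $h_{0}(x)=1$. If $h\in
L^{\infty}(\T)$ and $R_{p_{1}}h=h$, the martingale convergence theorem therefore
gives
\[
h=\cP b,\qquad b(c,\xi)=\lim_{j\rightarrow\infty}h(c+p_{1}^{-j}\xi),
\]
and $b(c,p_{1}\xi)=b(c,\xi)$. Conversely, any $b$ with this invariance is
recovered from $\cP b$ by the same limit, because
$W_{c}(p_{1}^{-j}\xi)\rightarrow1$.

By (\ref{eqW}), $R_{N}\cP b=\cP b'$, where $b'(Nc,N\xi)=b(c,\xi)$. So $h$ is
harmonic for both operators exactly when $b(Nc,N\xi)=b(c,\xi)$ for $N=p,q$. In
that case $b(c,\,\cdot\,)$ is invariant under the dense subgroup of $\R_{+}$
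generated by $p_{1}$ and $q_{1}$. It is thus constant on each half-line, and the
constants depend only on the orbit of $c$. This proves (\ref{Co2}).
\end{proof}

For a single scale, the function $b$ in Step 4 may be prescribed freely on a
fundamental domain for that dilation. The second scale is what makes the space
of bounded harmonic functions finite-dimensional.

\end{document}
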